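\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\k{{\Bbbk}}
\def\eps{\varepsilon}
\def\Sym{\mathfrak{S}}
\def\Y{{\rm Y}_{d,n}}
\def\YTL{{\rm YTL}^N_{d,n}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cV{\mathcal{V}}
\def\cU{\mathcal{U}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}

\begin{document}
\title{Freeness, representations and bases for generalised Yokonuma--Temperley--Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quotient of the Yokonuma--Hecke algebra by the symmetrisers on $N+1$ strands, which for $N=2$ is the Yokonuma--Temperley--Lieb algebra. We prove that its integral form is free for every $N$, without inverting the parameter $u$ or the order $d$ of the framings, and we compute its rank. We also classify its irreducible representations over every algebraically closed field. We give an explicit basis over every ring in which $d$ is invertible, and over every ring when $N=2$.
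\end{abstract}
\maketitle

\section{Introduction}

Fix positive integers $d$ and $n$. The Yokonuma--Hecke algebra $\Y(u)$ has its origin in Yokonuma's work on finite Chevalley groups \cite{yo}. In the presentation due to Juyumaya \cite{ju}, it has braiding generators $g_1,\ldots,g_{n-1}$ and framing generators $t_1,\ldots,t_n$ of order $d$. It deforms the group algebra of $G(d,1,n)=(\Z/d\Z)\wr\Sym_n$, and its irreducible representations over $\C(u)$ are labelled by the $d$-partitions of $n$ \cite{ChPdA}. If $d$ is invertible and the $d$-th roots of unity are available, it is a direct sum of matrix algebras over tensor products of Iwahori--Hecke algebras \cite{Lu,JP,ER}.

Jones \cite{jo} realised the Temperley--Lieb algebra as the quotient of the Iwahori--Hecke algebra by the symmetriser on three strands. Using $N+1$ strands instead gives the generalised Temperley--Lieb algebra, for which H\"arterich \cite{Ha} found an integral basis. Freeness of such a quotient is not automatic: the quotient of $\Z\Sym_4$ by the symmetriser of $\Sym_2\times\Sym_2$ already has $2$-torsion (cf.~\cite{DN}).

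The Yokonuma--Temperley--Lieb algebra of Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou \cite{gjkl} is the quotient of $\Y(u)$ by the symmetriser on three strands. Chlouveraki and Pouchin \cite{CP1} proved that its irreducible representations over $\C(u)$ are labelled by the $d$-partitions with at most two columns in total, and they constructed a basis over $\C[u,u^{-1}]$. Later work treats quotients in which each component of the $d$-partition is bounded separately \cite{CP2,LP}. In all these papers $d$ is invertible.

Here we allow any number of columns and any ground ring. The defining relations of $\Y(u)$ involve $u$ only through $\eps=(u-1)/d$, so they define an algebra $\Y$ over $\Z[\eps]$, with $u=1+d\eps$. For $1\leq N<n$, let $\YTL$ be its quotient by the symmetrisers on $N+1$ consecutive strands. Let $\mathcal{R}^N(d,n)$ be the set of $d$-partitions of $n$ with at most $N$ columns in total. Our first result extends \cite[Theorem 1]{CP1} to all $N$ and all specialisations.

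\begin{thm}\label{reps}
Let $\k$ be an algebraically closed field and let $\eps\in\k$. Let $d'$ be the largest divisor of $d$ which is non-zero in $\k$, and let $e\leq\infty$ be the least positive integer with $1+u+\cdots+u^{e-1}=0$.
\begin{enumerate}
\item If $u\neq0$, the irreducible representations of $\k\YTL$ are labelled by the $e$-restricted elements of $\mathcal{R}^N(d',n)$.
\item If $u=0$, they are labelled by the $d$-tuples of compositions of total size $n$ whose largest parts add up to at most $N$.
\end{enumerate}
\end{thm}

The number of irreducible representations thus changes with the characteristic. Our main result is that the dimension of the algebra does not. Write $f^\lambda$ for the number of standard $d$-tableaux of shape $\lambda$.

\begin{thm}\label{free}
The algebra $\YTL$ is a free $\Z[\eps]$-module of rank
$$C^N_{d,n}:=\sum_{\lambda\in\mathcal{R}^N(d,n)}(f^\lambda)^2.$$
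Hence it is free of this rank over every commutative ring, for every value of $\eps$.
\end{thm}

The difficulty lies in the characteristics dividing $d$, where there is no decomposition into matrix algebras. There we degenerate $\Y$ to the wreath product of $A=\k[t]/(t^d)$ with $\Sym_n$. Linear forms on the quotient then become polynomial functions on matrices over $A$ which have degree at most $N$ in every rank one direction. We show that their leading coefficients are sections of line bundles on a variety of chains of lattices. Successive Durfee squares determine which line bundles occur, and a vanishing theorem counts their sections. This variety is built from Grassmannians ${\rm Gr}(m,2m)$, a choice suggested by the work of Feigin, Feigin and Littelmann \cite{FFL} on Zhu's $C_2$-algebra.

Finally, we extend \cite[Theorem 2]{CP1}.

\begin{thm}\label{basis}
Let $R$ be a commutative $\Z[\eps]$-algebra.
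\begin{enumerate}
\item If $d$ is invertible in $R$, then
$$\{\,t_1^{r_1}\cdots t_n^{r_n}g_w \mid w\in\Sym_n,\ (r_1,\ldots,r_n)\in\cE(\cV(w))\,\}$$
is a basis of $R\YTL$, where $\cE(\cV(w))$ is given explicitly by \eqref{Vw} and \eqref{E}.
\item If $N=2$ and $d\geq2$, the set $\boldsymbol{S}_{d,n}$ of \cite[Theorem 2]{CP1} is a basis of $R\YTL$, with no hypothesis on $R$.
\end{enumerate}
\end{thm}

When $N\geq3$ and $d$ is not invertible, our proof of freeness does not produce an explicit basis.

\section{Durfee squares and leading coefficients}

This section contains the combinatorics that we will need. Throughout the paper, $\k$ is an algebraically closed field, $A:=\k[t]/(t^d)$ and $\N=\{0,1,\ldots\}$.

\subsection{Multipartitions}
A $d$-partition $\lambda=(\lambda^{(1)},\ldots,\lambda^{(d)})$ of $n$ is a $d$-tuple of partitions of total size $n$. It lies in $\mathcal{R}^N(d,n)$ if $\sum_c\lambda^{(c)}_1\leq N$. It is \emph{$e$-restricted} if $\lambda^{(c)}_i-\lambda^{(c)}_{i+1}<e$ for all $c$ and $i$. We regard partitions with at most $d$ parts as elements of $\N^d$.

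\subsection{Durfee squares}
Write an element of $A$ as $a=a_0+a_1t+\cdots+a_{d-1}t^{d-1}$, and put $a_r=0$ for $r<0$. A monomial of degree $N$ in these coordinates has the form
$$\mu=a_{d-i_1}\cdots a_{d-i_N},\qquad d\geq i_1\geq\cdots\geq i_N\geq1.$$
Let $\kappa_1:=\max\{j\mid i_j\geq j\}$, remove the first $\kappa_1$ factors, and repeat. This is the Durfee dissection \cite{An} of the partition $(i_1,\ldots,i_N)$. It gives a partition $\kappa$ of $N$ and a factorisation
\begin{equation}\label{durfee}
\mu=\mu_1\mu_2\cdots,\qquad \mu_k\text{ of degree }\kappa_k\text{ in }a_0,\ldots,a_{d-\kappa_k}.
\end{equation}
We denote by $\alpha(\mu)\in\N^d$ the conjugate partition of $\kappa$.

\begin{lem}\label{count}
Let $\alpha\in\N^d$ be a partition of $N$. The number of monomials $\mu$ with $\alpha(\mu)=\alpha$ is the number of rearrangements of $\alpha$ in $\N^d$.
\end{lem}

\begin{proof}
Let $\kappa$ be the conjugate of $\alpha$, and put $\kappa_0=d$. The $k$-th block of the sequence $(i_j)$ is an arbitrary multiset of $\kappa_k$ integers between $\kappa_k$ and $\kappa_{k-1}$. So the first number is $\prod_k\binom{\kappa_{k-1}}{\kappa_k}$. A rearrangement $\beta$ amounts to the nested sets $\{c\mid\beta_c\geq k\}$, of cardinalities $\kappa_k$, so the second number is the same.
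\end{proof}

\subsection{Leading coefficients}
We order the monomials of a given degree as follows: $\mu>\nu$ if, for the least $r$ such that the exponents of $a_r$ differ, the exponent in $\mu$ is the smaller one. This order is compatible with products, and $a_0<a_1<\cdots<a_{d-1}$.

Let $\mathbf r=(r_0<\cdots<r_{j-1})$ have entries in $\{0,\ldots,d-1\}$, and set $\mu_{\mathbf r}:=\prod_ia_{r_i-i}$. Every monomial of degree $j$ in $a_0,\ldots,a_{d-j}$ is of this form. If $\sigma:\{0,\ldots,j-1\}\to\N$ is an injection other than the identity, then
\begin{equation}\label{lead}
\textstyle\prod_ia_{r_i-\sigma(i)}\ \text{ is zero or smaller than }\mu_{\mathbf r}.
\end{equation}
Indeed, the sequence $(r_i-i)$ is weakly increasing, and the first $i$ with $\sigma(i)\neq i$ has $\sigma(i)>i$.

For $x=(x',x'')\in A^2$, let $\mathbf b=(b_0,\ldots,b_{j-1})$ be a list of expressions of the form $t^kx'$ or $t^kx''$, with $k\geq0$. Writing $[t^r]$ for the coefficient of $t^r$, we define polynomial functions on $A^2$ by
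$$\Delta_{\mathbf r,\mathbf b}(x):=\det\big([t^{r_i}]\,b_l\big)_{0\leq i,l<j},\qquad \Delta_{\mathbf b}(x):=\det\big([t^{i}]\,b_l\big)_{0\leq i,l<j}.$$
For a partition $\alpha\in\N^d$ with conjugate $\kappa$, let $\Pi_\alpha$ be the span of the products $\Delta_{\mathbf b_1}\Delta_{\mathbf b_2}\cdots$ in which $\mathbf b_k$ has length $\kappa_k$. The induction in the next proof is modelled on the exact sequences for fusion products of $\mathfrak{sl}_2$-modules \cite{CV}.

\begin{lem}\label{Pi}
We have $\dim\Pi_\alpha\geq\prod_c(\alpha_c+1)$.
\end{lem}

\begin{proof}
Let $\mathcal M_j$ be the set of monomials which, for some $0\leq i\leq j$, have degree $i$ and involve only $a_0,\ldots,a_{j-i}$. Take $x=(a,1)$ and a subset $\mathbf r$ of $\{0,\ldots,j-1\}$ of cardinality $i$. Let $\mathbf b$ consist of $a,ta,\ldots,t^{i-1}a$ and the $t^k$ with $k<j$, $k\notin\mathbf r$. By \eqref{lead}, $\Delta_{\mathbf b}(a,1)$ has leading monomial $\mu_{\mathbf r}$. All elements of $\mathcal M_j$ arise in this way, so
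$$\dim\Pi_\alpha\geq P(\alpha):=|\mathcal M_{\kappa_1}\mathcal M_{\kappa_2}\cdots|.$$

We have $a_0\mathcal M_{j-1}\subseteq\mathcal M_j$. Applying this to the last factor, we find at least $P(\alpha^-)$ products divisible by $a_0$, where $\alpha^-$ is the decreasing rearrangement of $(\alpha_1-1,\alpha_2,\ldots,\alpha_d)$. The shift $a_r\mapsto a_{r+1}$ also maps $\mathcal M_{j-1}$ into $\mathcal M_j$. Applying this to all factors, we find at least $P(\alpha_2,\ldots,\alpha_d,0)$ products not divisible by $a_0$. Since $P(0)=1$, induction gives $P(\alpha)\geq\prod_c(\alpha_c+1)$.
\end{proof}

\begin{prop}\label{ranktwo}
Let $\varphi$ be a homogeneous polynomial function of degree $N$ on $A^2$, and write $\varphi(ax)=\sum_\nu\nu(a)\varphi_\nu(x)$, the sum being over the monomials of degree $N$. If $\varphi_\nu=0$ for all $\nu>\mu$, then $\varphi_\mu\in\Pi_{\alpha(\mu)}$.
\end{prop}

\begin{proof}
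Let $G_\mu$ be the space of the coefficients $\varphi_\mu$ obtained from such $\varphi$. Expanding the determinant by rows and using \eqref{lead}, we get
$$\Delta_{\mathbf r,\mathbf b}(ax)=\mu_{\mathbf r}(a)\Delta_{\mathbf b}(x)+(\text{smaller monomials in }a).$$
Taking products according to \eqref{durfee} gives $\Pi_{\alpha(\mu)}\subseteq G_\mu$.

The $G_\mu$ are the graded pieces of a filtration on the space of all forms of degree $N$ in $2d$ variables. Therefore, by Lemmas \ref{count} and \ref{Pi},
$$\sum_\mu\dim G_\mu=\sum_{\beta\in\N^d,\ |\beta|=N}\ \prod_c(\beta_c+1)\leq\sum_\mu\dim\Pi_{\alpha(\mu)}.$$
So all the inclusions are equalities.
\end{proof}

\section{The generalised Yokonuma--Temperley--Lieb algebra}

\subsection{The algebras $\Y$ and $\YTL$}
Let $s_i=(i,i+1)$. The $\Z[\eps]$-algebra $\Y$ is generated by $g_1,\ldots,g_{n-1}$ and $t_1,\ldots,t_n$, subject to the braid relations of type $A$ among the $g_i$ and to
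$$t_it_j=t_jt_i,\qquad t_jg_i=g_it_{s_i(j)},\qquad t_j^d=1,\qquad g_i^2=1+\eps\Big(\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}\Big)(1+g_i).$$
For $w\in\Sym_n$, define $g_w$ by means of a reduced expression. The elements $t_1^{r_1}\cdots t_n^{r_n}g_w$, with $0\leq r_j<d$, span $\Y$. They are linearly independent over $\C(u)$ by \cite{ju}, so they form a basis.

\begin{defn}
For an interval $J\subseteq\{1,\ldots,n\}$, let $G_J:=\sum_{w\in\Sym_J}g_w$. The algebra $\YTL$ is the quotient of $\Y$ by the two-sided ideal generated by the $G_J$ with $|J|=N+1$.
\end{defn}

We write $R\Y$ and $R\YTL$ for the algebras obtained by extending scalars to $R$. The algebra of \cite{gjkl,CP1} is $\C[u,u^{-1}]{\rm YTL}^2_{d,n}$.

\subsection{The case where $d$ is invertible}\label{split}
Let $\zeta\in\C$ be a primitive $d$-th root of unity, let $\cU$ be the set of its powers, and put $R_0:=\Z[1/d,\zeta][\eps]$. In this subsection, $R$ is an $R_0$-algebra.

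Let $\cH_l$ be the Iwahori--Hecke algebra of $\Sym_l$ over $R$, with standard basis $(T_y)$ and relations $(T_{s_i}-u)(T_{s_i}+1)=0$. Let $\cI_k\subseteq\cH_l$ be the ideal generated by the sums $\sum_{y\in\Sym_J}T_y$, for the intervals $J$ of cardinality $k$. These ideals decrease with $k$, from $\cI_0=\cH_l$ to $\cI_{l+1}=0$.

For $\chi\in\cU^n$, let $1_\chi$ be the primitive idempotent of the framing group on which $t_j$ acts by $\chi_j$. We call $\chi_j$ the \emph{colour} of the letter $j$, and denote by $n_\xi$ the number of letters of colour $\xi$. For $w\in\Sym_n$, the letters of colour $\xi$ form a subword of $w(1)\cdots w(n)$. Let $w_\xi\in\Sym_{n_\xi}$ be the permutation whose letters are in the same relative order. The isomorphism theorem of \cite{Lu,JP,ER} reads
\begin{equation}\label{iso}
R\Y\ \cong\ \bigoplus_{(n_\xi)}{\rm Mat}\Big(\bigotimes_\xi\cH_{n_\xi}\Big),\qquad 1_\chi g_w\mapsto\Big(\bigotimes_\xi T_{w_\xi}\Big)\mathbf e_{\chi,\chi\circ w}.
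\end{equation}
Here the rows and columns are indexed by the $\chi$ with multiplicities $(n_\xi)$, and the $\mathbf e_{\chi,\chi'}$ are matrix units. This is valid over our ring $R$, because the map takes a basis to a basis and respects left multiplication by the generators. Indeed, $g_i1_\chi g_w=1_{\chi\circ s_i}g_{s_iw}$ if $\chi_i\neq\chi_{i+1}$, while $1_\chi(g_i-u)(g_i+1)=0$ if $\chi_i=\chi_{i+1}$.

\begin{prop}\label{quotient}
The isomorphism \eqref{iso} induces an isomorphism
$$R\YTL\ \cong\ \bigoplus_{(n_\xi)}{\rm Mat}\Big(\bigotimes_\xi\cH_{n_\xi}\Big/\sum_{\sum k_\xi=N+1}\ \bigotimes_\xi\cI_{k_\xi}\Big).$$
\end{prop}

\begin{proof}
The defining ideal is generated by the elements $1_\chi G_J1_{\chi'}$. Such an element is the sum of the $1_\chi g_w$ with $w\in\Sym_J$ and $\chi\circ w=\chi'$. If it is non-zero, its image is $\mathbf e_{\chi,\chi'}$ times a tensor product of symmetrisers of intervals $J_\xi$, with $\sum_\xi|J_\xi|=N+1$. Every such family of intervals occurs for suitable $J$ and $\chi=\chi'$.
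\end{proof}

Let ${\rm dec}(y)$ be the length of a longest decreasing subword of a permutation $y$. For $w\in\Sym_n$, set
\begin{equation}\label{Vw}
\cV(w):=\Big\{\chi\in\cU^n\ \Big|\ \sum_\xi{\rm dec}(w_\xi)\leq N\Big\}.
\end{equation}
By Schensted's theorem, the number of $y\in\Sym_l$ with ${\rm dec}(y)=k$ is $\sum(f^\lambda)^2$, the sum being over the partitions of $l$ with $\lambda_1=k$. A pair $(\chi,w)$ amounts to a triple $(\chi,\chi\circ w,(w_\xi)_\xi)$, so
\begin{equation}\label{sumV}
\sum_{w\in\Sym_n}|\cV(w)|=C^N_{d,n}.
\end{equation}

\begin{lem}\label{straighten}
If $\chi\notin\cV(w)$, then in $R\YTL$ the element $1_\chi g_w$ is a linear combination of elements $1_\chi g_{w'}$ with $\ell(w')<\ell(w)$. In particular, $R\YTL$ is spanned by $C^N_{d,n}$ elements.
\end{lem}

\begin{proof}
Let $y$ have a decreasing subword of length $k$. If two successive letters of the subword are not adjacent in $y$, there is a descent between them. Undoing it shortens $y$ and keeps the subword. Repeating this, we write $y=y_1w_Jy_2$ with lengths adding, where $|J|=k$ and $w_J$ is the longest element of $\Sym_J$ (cf.~\cite{Te}). Hence, modulo $\cI_k$, the element $T_y$ is a combination of $T_{y'}$ with $y'<y$ in the Bruhat order.

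Apply this to each $w_\xi$, with $k_\xi\leq{\rm dec}(w_\xi)$ and $\sum k_\xi=N+1$. One goes down in the Bruhat order by exchanging inverted pairs of letters, and each such exchange in $w_\xi$ also shortens $w$. Now use Proposition \ref{quotient} and \eqref{sumV}.
\end{proof}

\subsection{Representations of $\YTL$}

\begin{proof}[Proof of Theorem \ref{reps}]
Assume first that $d'=d$. Define the \emph{width} of a simple $\cH_l$-module $D$ to be the largest $k$ with $\cI_kD\neq0$. By Proposition \ref{quotient}, the simple $\k\YTL$-modules correspond to the families of simple $\cH_{n_\xi}$-modules whose widths add up to at most $N$.

Let $u\neq0$. The Murphy basis of $\cH_l$ is cellular, and the simple modules $D^\lambda$ are labelled by the $e$-restricted partitions \cite[Theorems 3.20 and 3.43]{Ma}. For $1\leq k\leq l$, the basis elements whose shape has first part at least $k$ span an ideal. They are multiples of the symmetriser of $\{1,\ldots,k\}$, which is one of them, and the other generators of $\cI_k$ are conjugate to this one. So this ideal is $\cI_k$, and $D^\lambda$ has width $\lambda_1$.

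Let $u=0$. The simple modules are one-dimensional and labelled by the compositions of $l$ \cite{No}. The generator $T_{s_i}$ acts by $0$ if $i$ and $i+1$ lie in the same block, and by $-1$ otherwise. The symmetriser of $J$ acts by $1$ if $J$ lies in a block, and by $0$ otherwise. So the width is the largest part.

Assume finally that $d'\neq d$. The elements $t_j^{d'}-1$ generate a nilpotent ideal $\mathfrak n$ of $\k\Y$. Since $d/d'=0$ in $\k$, we have
\begin{equation}\label{nil}
\textstyle\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}\in\mathfrak n.
\end{equation}
Hence the quotient of $\k\YTL$ by the image of $\mathfrak n$ is $\k{\rm YTL}^N_{d',n}$ at $\eps=0$. Both algebras have $u=1$, so the first case applies.
\end{proof}

The algebra $\C(u)\Y$ is split semisimple, with irreducible representations of dimensions $f^\lambda$. Therefore
\begin{equation}\label{generic}
\dim\C(u)\YTL=C^N_{d,n}.
\end{equation}

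\section{Chains of lattices and a vanishing theorem}

In this section $\k$ has characteristic $p>0$. We put $O:=\k[[t]]$ and $K:=\k((t))$, and we fix $m\geq2$.

\subsection{Chains of lattices}\label{chains}
For a free $O$-module $U$ of finite rank, let $X(r,U)$ be the variety of chains of $O$-lattices
$$U=L_0\subset L_1\subset\cdots\subset L_d\subset KU,\qquad tL_c\subseteq L_{c-1},\quad\dim L_c/L_{c-1}=r.$$
It is a tower of Grassmann bundles, in which $\cS_c:=L_c/L_{c-1}$ is a subbundle of $\cW_c:=t^{-1}L_{c-1}/L_{c-1}$. The exact sequences
\begin{equation}\label{W}
0\to\cW_c/\cS_c\to\cW_{c+1}\xrightarrow{\ t\ }\cS_c\to0
\end{equation}
show that $\cW_c$ has the $K$-theory class of a trivial bundle, and trivial determinant. We set $\cL_c:=\det\cS_c^*$, and $\cL_\beta:=\bigotimes_c\cL_c^{\beta_c}$ for $\beta\in\Z^d$.

We say that a chain \emph{degenerates at $c$} if $t:\cS_{c+1}\to\cS_c$ is not bijective, and that it is \emph{free} if it degenerates nowhere. A free chain amounts to a rank $r$ direct summand $S=t^dL_d/t^dU$ of the $A$-module $U/t^dU$. On the open set of free chains we identify each $\cS_c$ with $S/tS$ by means of $t^c$.

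In particular, the free chains in $X(1,O^2)$ are given by the vectors $x\in A^2\setminus tA^2$. For a partition $\alpha$ of $N$, a section of $\cL_\alpha$ over this open set is a function $\varphi(x)$ with $\varphi(ax)=a_0^N\varphi(x)$ for all $a\in A^\times$.

\begin{lem}\label{plucker}
Every element of $\Pi_\alpha$ extends to a section of $\cL_\alpha$ on $X(1,O^2)$.
\end{lem}

\begin{proof}
For $k\geq0$, the residue of $t^k$ times either coordinate is a linear form on $K^2/O^2$. The exterior product of $j$ such forms is a global section of $\det(L_j/L_0)^*=\cL_1\otimes\cdots\otimes\cL_j$. Its value on the basis $t^{-1}x,\ldots,t^{-j}x$ is the corresponding $\Delta_{\mathbf b}(x)$. Now take products.
\end{proof}

\subsection{Vanishing of cohomology}
Let $E$ and $F$ be two copies of $O^m$, and put $X:=X(m,E\oplus F)$. For $j\geq-1$, the line bundle $\mathcal O(j)$ on ${\rm Gr}(m,2m)$ has no higher cohomology, and its space of sections has dimension
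\begin{equation}\label{h}
h(j):=\sum_{\lambda_1\leq j}(\dim S_\lambda\C^m)^2.
\end{equation}
Here $S_\lambda$ is the Schur functor, and $h(-1)=0$. The formula comes from restricting $S_{(j^m)}\C^{2m}$ to ${\rm GL}_m\times{\rm GL}_m$. We set $h'(j):=h(j)-h(j-1)$.

When $\beta$ is a partition, the next result is a case of the known vanishing theorem for convolution varieties (see \cite{LLM,Du}). We include a direct proof, which uses the initial term method of \cite{Kn}. The passage to other $\beta$ adapts an argument of Demazure \cite{De}.

\begin{prop}\label{vanishing}
Let $\beta\in\Z^d$ satisfy $\beta_c\geq-1$ for all $c$, and $\beta_{c'}\leq\beta_c+1$ for all $c<c'$. Then $H^i(X,\cL_\beta)=0$ for $i>0$, and $\dim H^0(X,\cL_\beta)=\prod_ch(\beta_c)$.
\end{prop}

\begin{proof}
The $\cW_c$ are trivial in $K$-theory, so pushing forward along the tower shows that $\cL_\beta$ has Euler characteristic $\prod_ch(\beta_c)$. It remains to prove the vanishing.

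\smallskip
\emph{Step 1: $\beta$ is a partition.} The bundles $\mathcal D_c:=\det(L_c/L_0)^*$ are generated by Pl\"ucker coordinates, so $\cL_\beta$ is globally generated. The product of the $\mathcal D_c$ is ample, and the tower gives $\omega_X^{-1}\cong\mathcal D_d^{2m}$.

Let $\gamma_c\in H^0(X,\cL_c)$ be the determinant of the projection $\cS_c\to t^{-c}F/t^{1-c}F$. Then $\gamma_c$ divides $\gamma_{c+1}$, with quotient $\det(t:\cS_{c+1}\to\cS_c)$, and $\delta_c:=\gamma_1\cdots\gamma_c$ is a Pl\"ucker coordinate of $L_c/L_0$. So the ample divisor $H$ of $\delta_1\cdots\delta_d$ is supported on $\{\gamma_d=0\}$. Where $\gamma_d\neq0$, the chain is free and $S$ is the graph of a matrix $Q\in{\rm Mat}_m(A)$. This open set is thus an affine space. For $x,y\in\Z$, put
$$l(x,y):=\lfloor x/m\rfloor-\lfloor y/m\rfloor,\qquad q_{x,y}:=[t^{l(x,y)}]\,Q_{x\bmod m,\ y\bmod m},$$
so that $q_{x,y}=0$ if $l(x,y)<0$. Each coordinate of the affine space is $q_{x,y}$ for exactly one pair with $0\leq x+y<2m$ and $0\leq l(x,y)<d$. We give $q_{x,y}$ the weight $(x-y)^2$, which is invariant under translation by $(m,m)$.

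For $0\leq s<2m$, the pairs with $x+y=s$ and $0\leq l(x,y)<d$ form the antidiagonal of a square submatrix of $(q_{x,y})$, possibly empty. Let $\tau_s$ be its determinant. By the rearrangement inequality, the antidiagonal gives the unique term of largest weight in $\tau_s$. Hence the term of largest weight in $\prod_s\tau_s$ is, up to sign, the product of all the coordinates.

If $l<c$ along this antidiagonal, the submatrix lies within $c$ consecutive blocks of size $m$. Then $\tau_s$ is a minor of the $\k$-linear map $Q\bmod t^c$, and $\tau_s\delta_c$ is, up to sign, a Pl\"ucker coordinate of $L_c/L_0$. We can always take $c=d$. Moreover, $l$ is even for $s=m-1$ and odd for $s=2m-1$, so for one of these two values we can take $c=d-1$. It follows that $\sigma:=\prod_s(\tau_s\delta_d)$ is a global section of $\omega_X^{-1}$ divisible by $\gamma_d$.

The $(p-1)$-th power of the product of the coordinates has non-zero coefficient in $\prod_s\tau_s^{p-1}$. So a scalar multiple of $\sigma^{p-1}$ is a Frobenius splitting of $X$ \cite[\S1.3]{BK}. For a large power $q$ of $p$ we have $H\leq(q-1)\,{\rm div}(\sigma)$, and hence $H^i(X,\cL_\beta)$ embeds in $H^i(X,\cL_\beta^q(H))$ \cite[\S1.4]{BK}. The latter is zero for $i>0$, because $\cL_\beta^q(H)$ is ample and $X$ is split \cite[Theorem 1.2.8]{BK}.

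\smallskip
\emph{Step 2: exchanging two entries.} Suppose that $\beta_{c+1}=\beta_c+1$, and let $\beta'$ be obtained by exchanging these two entries. Then $\cL_{\beta'}=\cL_\beta(-\Theta)$, where $\Theta$ is the divisor of $\det(t:\cS_{c+1}\to\cS_c)$. We claim that $H^*(\Theta,\cL_\beta)=0$, so that $\cL_\beta$ and $\cL_{\beta'}$ have the same cohomology.

Let $\widetilde\Theta$ parametrise a chain together with lattices $L^-\subset L_c\subset L^+$, both inclusions of codimension one, such that
$$L_{c-1}+tL_{c+1}\subseteq L^-,\qquad L^+\subseteq L_{c+1}\cap t^{-1}L_{c-1}.$$
By \eqref{W}, $\Theta$ is pulled back from a bundle of Schubert divisors in ${\rm Gr}(m,\cW_{c+1})$. The map $\rho:\widetilde\Theta\to\Theta$ is pulled back from their resolutions by the choice of a line in $\cS_{c+1}\cap\ker t$ and a hyperplane containing $\cS_{c+1}+\ker t$. These are projections between Schubert varieties, so $R\rho_*\mathcal O_{\widetilde\Theta}=\mathcal O_\Theta$ \cite[\S3.3]{BK}. On the other hand, forgetting $L_c$ makes $\widetilde\Theta$ a bundle with fibres $\mathbb P(L^+/L^-)=\mathbb P^1$. On these fibres $\cL_\beta$ has degree $\beta_c-\beta_{c+1}=-1$. The claim follows.

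These exchanges preserve the hypotheses on $\beta$, so we may assume that $\beta$ is weakly decreasing. If $\beta_d\geq0$, Step 1 applies. If $\beta_d=-1$, then $\cL_\beta$ has no cohomology on the fibres of the last Grassmann bundle, and hence none on $X$.
\end{proof}

\subsection{A tower of Schubert divisors}
For a chain in $X$, let $L'_c:=L_c\cap KE$, let $L''_c$ be the image of $L_c$ in $KF$, and put $r_c:=\dim L'_c/L'_{c-1}$. Let $Z^\circ\subset X$ be the locus where $r_1=\cdots=r_d=1$.

\begin{prop}\label{sections}
The variety $Z^\circ$ is smooth and irreducible. For every partition $\alpha\in\N^d$, we have
$$\dim H^0(Z^\circ,\cL_\alpha)=\prod_ch'(\alpha_c).$$
\end{prop}

\begin{proof}
On the locus where $r_1,\ldots,r_{c-1}$ are fixed, $\cW'_c:=t^{-1}L'_{c-1}/L'_{c-1}$ is a subbundle of $\cW_c$ of rank $m$. Its determinant is trivial by \eqref{W} applied to $L'_\bullet$, and $r_c=\dim(\cS_c\cap\cW'_c)$. By induction, the locus with given $r_1,\ldots,r_j$ is smooth and irreducible, of codimension $r_1^2+\cdots+r_j^2$.

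Let $Z_j^\circ$ be the locus $r_1=\cdots=r_j=1$, and let $Z_j$ be its closure, so that $Z_0=X$. By semicontinuity, $r_1+\cdots+r_c\geq c$ on $Z_j$ for all $c\leq j$. So at a point of $Z_j\setminus Z_j^\circ$ we have $r_c\geq2$ for some $c\leq j$, and $r_1^2+\cdots+r_j^2\geq j+2$. Thus $Z_j\setminus Z_j^\circ$ has codimension at least two in $Z_j$.

We show by induction that $Z_j$ is normal and Cohen--Macaulay, and that it is the zero scheme of a section of $\cL_j$ on $Z_{j-1}$. The determinant of $\cS_j\to\cW_j/\cW'_j$ is a section of $\cL_j$ on $Z_{j-1}^\circ$, and it extends to $Z_{j-1}$ by normality. Its zero scheme is Cohen--Macaulay of pure codimension one, so all its components meet $Z_{j-1}^\circ$. There it is given by a bundle of Schubert divisors, so it is integral and contains $Z_j^\circ$ as a dense subset. Hence the zero scheme is reduced and equal to $Z_j$. It is normal by Serre's criterion.

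Consider the weights $\beta$ with $\beta_c=\alpha_c$ for $c\leq j$, and $\beta_c\in\{\alpha_c,\alpha_c-1\}$ for $c>j$. We claim that, for these, $\cL_\beta$ has no higher cohomology on $Z_j$ and
$$\dim H^0(Z_j,\cL_\beta)=\prod_{c\leq j}h'(\beta_c)\prod_{c>j}h(\beta_c).$$
For $j=0$ this is Proposition \ref{vanishing}. The induction step follows from the exact sequence
$$0\to(\cL_\beta\otimes\cL_j^{-1})|_{Z_{j-1}}\to\cL_\beta|_{Z_{j-1}}\to\cL_\beta|_{Z_j}\to0.$$
Finally, $H^0(Z^\circ,\cL_\alpha)=H^0(Z_d,\cL_\alpha)$ by normality.
\end{proof}

A point of $Z^\circ$ gives chains $L'_\bullet\in X(1,E)$ and $L''_\bullet\in X(m-1,F)$, and it is free exactly when both of these are free. The next lemma will let us test the regularity of a section on copies of $X(1,O^2)$.

\begin{lem}\label{cover}
Outside a closed subset of codimension at least two, every point of $Z^\circ$ has the form $L_c=(1+M)(L'_c\oplus L''_c)$, where $M\in{\rm Hom}_O(F,E)$ and one of the following holds, with $U$ of rank two and $\Lambda_\bullet\in X(1,U)$:
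\begin{enumerate}
\item $L''_\bullet$ is free, $E=U\oplus U'$ and $L'_c=\Lambda_c\oplus U'$ for all $c$;
\item $L'_\bullet$ is free, $F=U\oplus U'$ and $L''_c=\Lambda_c\oplus t^{-c}U'$ for all $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Each fibre of the tower $Z^\circ$ is an affine bundle over $\mathbb P^{m-1}\times\mathbb P^{m-1}$, the two factors recording the next steps of $L'_\bullet$ and $L''_\bullet$. By \eqref{W}, a degeneration of either chain is a hyperplane condition on the corresponding factor, and the kernel of $t$ is then a line. So, outside codimension two, the two chains have at most one degeneration between them.

Suppose that $L''_\bullet$ is free, say $L''_c=F+t^{-c}F'$ for a direct summand $F'$. Lifting a basis of $t^{-d}F'$ to $L_d\subseteq t^{-d}L_0$ defines $M:F'\to E$, which we extend to $F$. Then $(1+M)(L'_c\oplus L''_c)\subseteq L_c$, and equality holds by dimension. Since $L'_\bullet$ degenerates at most once, $L'_d/E$ is generated by two elements. The elementary divisor theorem gives (1).

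Suppose that $L'_\bullet$ is free, say $L'_c=t^{-c}Ov\oplus E'$. Then $L_c=t^{-c}Ov\oplus\widetilde L_c$, where $\widetilde L_c\subset KE'\oplus KF$ is an extension of $L''_c$ by $E'$. Choose a splitting $y\mapsto y+My$ for $c=d$. It restricts to a splitting for every $c$, and the case $c=0$ shows that $MF\subseteq E$. Moreover, $t^{d-1}:L''_d/L''_{d-1}\to L''_1/L''_0$ has rank at least $m-2$. So $L''_d$ contains $t^{-d}U'$ for a direct summand $U'$ of $F$ of rank $m-2$. Then $t^{-c}U'\subseteq L''_c\subseteq t^{-c}F$ for all $c$, which gives (2).
\end{proof}

\section{Dimension of the generalised Yokonuma--Temperley--Lieb algebra}

We keep the notation of the previous section.

\subsection{Degree in rank one directions}
Let $B$ be a commutative algebra of dimension $d$ over an infinite field. We denote by $\cF_N(B)$ the space of polynomial functions $\phi$ on ${\rm Mat}_m(B)$ such that $\phi(M+z\,vw)$ has degree at most $N$ in the scalar $z$, for every matrix $M$, column $v$ and row $w$ with entries in $B$.

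\begin{prop}\label{bound}
We have
$$\dim\cF_N(A)\leq\sum_{\beta\in\N^d,\ |\beta|\leq N}\ \prod_ch'(\beta_c).$$
\end{prop}

\begin{proof}
The space $\cF_0(A)$ consists of the constants, so it suffices to bound the dimension of $\cF_N(A)/\cF_{N-1}(A)$ by the terms with $|\beta|=N$.

The class of $\phi\in\cF_N(A)$ is determined by the coefficient $\psi(v,w,M)$ of $z^N$ in $\phi(M+z\,vw)$. This polynomial is homogeneous of degree $N$ in $v$, and $\psi(av,w,M)=\psi(v,aw,M)$ for $a\in A$. Since no higher power of $z$ occurs, substituting $v+z^{-1}v'$ for $v$, or $w+z^{-1}w'$ for $w$, does not change the coefficient of $z^N$. Hence $\psi$ is invariant under
\begin{equation}\label{shift}
M\mapsto M+v'w+vw'.
\end{equation}
Write $\psi(av,w,M)=\psi(v,aw,M)=\sum_\nu\nu(a)\psi_\nu(v,w,M)$. Each $\psi_\nu$ is invariant under \eqref{shift}. Fix a monomial $\mu$, and assume that $\psi_\nu=0$ for all $\nu>\mu$. For $b\in A$, the polynomial $\nu(ab)$ equals $b_0^N\nu(a)$ plus smaller monomials in $a$. So
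\begin{equation}\label{homog}
\psi_\mu(bv,w,M)=\psi_\mu(v,bw,M)=b_0^N\,\psi_\mu(v,w,M).
\end{equation}

The free points of $Z^\circ$ correspond to the summands
$$S=Av\oplus(1+M)\ker w\ \subset\ (E\oplus F)/t^d(E\oplus F),$$
where $v\in E/t^dE$ and $w:F/t^dF\to A$ are non-zero modulo $t$. The summand determines $v$ and $w$ up to units, and $M$ up to \eqref{shift}. Locally on the free locus, these data can be chosen to vary regularly. Fix a generator $\Omega$ of $\det(F/tF)$. Then $v\wedge(1+M)(\iota_w\Omega)$ generates $\det(S/tS)$, where $\iota_w$ is contraction and everything is reduced modulo $t$. Put $\alpha:=\alpha(\mu)$. By \eqref{homog}, there is a section $\theta$ of $\cL_\alpha=\det(S/tS)^{-N}$ on the free locus whose value on the $N$-th power of this generator is $\psi_\mu(v,w,M)$. It determines $\psi_\mu$.

We claim that $\theta$ is regular on $Z^\circ$. If not, choose a general point $L_\bullet$ of a polar divisor. Then $\theta^{-1}$ is regular near $L_\bullet$ and vanishes at $L_\bullet$, and Lemma \ref{cover} applies to this point. Let $\Lambda_\bullet$ vary, keeping the other data of that lemma fixed. This gives a morphism $\eta:X(1,O^2)\to Z^\circ$ whose image contains $L_\bullet$, and which takes free chains to free chains. The bundle $\eta^*\cS_c$ is the direct sum of $\Lambda_c/\Lambda_{c-1}$ and a constant bundle, and $t$ identifies these constant bundles. Thus $\eta^*\cL_\alpha=\cL_\alpha$, compatibly with the identifications of \S\ref{chains}.

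Let $x\in A^2$ generate a free chain $\Lambda_\bullet$. In case (1) of the lemma we have $v=x$, with $w$ and $M$ fixed. In case (2), $v$ and $M$ are fixed, while $w$ is $\det(x,\cdot)$ on $U$ and zero on $U'$. In both cases $\psi$ restricts to a form $\varphi(x)$ of degree $N$, and $\varphi_\nu$ is the restriction of $\psi_\nu$. The section $\eta^*\theta$ is a constant multiple of $\varphi_\mu$. By Proposition \ref{ranktwo} and Lemma \ref{plucker}, it is regular on all of $X(1,O^2)$. But its inverse is regular and vanishes at the point mapping to $L_\bullet$. This contradiction proves the claim.

We have thus filtered $\cF_N(A)/\cF_{N-1}(A)$ by the monomials $\mu$, and embedded the graded piece indexed by $\mu$ in $H^0(Z^\circ,\cL_{\alpha(\mu)})$. Proposition \ref{sections} and Lemma \ref{count} give the required bound.
\end{proof}

\subsection{The wreath product}
Let $\Gamma:=A^{\otimes n}\rtimes\Sym_n$, and let $I$ be the ideal generated by the sum of the elements of $\Sym_{N+1}$.

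\begin{prop}\label{wreath}
We have $\dim\Gamma/I\leq C^N_{d,n}$.
\end{prop}

\begin{proof}
Take $m=n$. The spaces $\cF_N(B)$ are graded by the degrees in the individual rows and columns. In each multidegree, the defining conditions for $B=\Z[s][t]/(t^d-s)$ form a linear system over $\Z[s]$. Specialise $s$ to $0\in\k$, and also to a transcendental complex number. Comparing ranks, we see that in each multidegree $\cF_N(A)$ has dimension at least that of $\cF_N(\C^d)$.

By the Cauchy formula, the space of polynomial functions on ${\rm Mat}_m(\C)^d$ is the direct sum, over all $d$-partitions $\lambda$, of the spaces
$$\bigotimes_c\big(S_{\lambda^{(c)}}\C^m\otimes S_{\lambda^{(c)}}\C^m\big).$$
This summand is spanned by translates, under $({\rm GL}_m\times{\rm GL}_m)^d$, of a product of $\sum_c\lambda_1^{(c)}$ minors. A minor has degree at most one in a rank one direction. So the summands with $\sum_c\lambda_1^{(c)}\leq N$ lie in $\cF_N(\C^d)$. By \eqref{h}, their total dimension is exactly the bound of Proposition \ref{bound}. Hence $\cF_N(A)$ has the same dimension as their sum in every multidegree. In particular, the part of $\cF_N(A)$ of degree one in each row and each column has dimension $C^N_{d,n}$.

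It remains to embed the dual of $\Gamma/I$ in this part. Write $b^{(j)}$ for $b\in A$ placed in the $j$-th tensor factor. A linear form $\ell$ on $\Gamma$ is determined by the polynomial
$$\phi_\ell(M):=\ell\Big(\sum_{\pi\in\Sym_n}\prod_jM_{\pi(j),j}^{(\pi(j))}\cdot\pi\Big).$$
The coefficient of $z^k$ in $\phi_\ell(M+z\,vw)$ is a sum of terms
$$\ell\Big(b\cdot\prod_{i\in\pi(J)}v_i^{(i)}\cdot\Big(\sum_{\pi'\in\pi\Sym_J}\pi'\Big)\cdot\prod_{j\in J}w_j^{(j)}\Big),$$
where $b\in A^{\otimes n}$ and $J$ is a subset of cardinality $k$. For $k>N$ the middle sum lies in $I$. So $\phi_\ell\in\cF_N(A)$ whenever $\ell$ vanishes on $I$.
\end{proof}

\subsection{Freeness}

\begin{proof}[Proof of Theorem \ref{free}]
We first show that $\dim\k\YTL\leq C^N_{d,n}$ for every algebraically closed field $\k$ and every $\eps\in\k$. If $d\neq0$ in $\k$, this is Lemma \ref{straighten}.

Suppose that $d=0$ in $\k$, and put $B:=\k[t]/(t^d-1)$. This algebra is a product of truncated polynomial rings, so it is isomorphic to the graded algebra of its radical filtration. Filter $\k\Y$ by the powers of $\mathfrak n$. By \eqref{nil} and the standard basis of $\Y$, the graded algebra is $B^{\otimes n}\rtimes\Sym_n$. Filter this in turn by the total degree in the $t_j$; the graded algebra is $\Gamma$. At both steps, the graded ideal of the ideal generated by the symmetrisers contains the symmetrisers. So the dimension of the quotient can only increase, and Proposition \ref{wreath} gives the inequality.

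By Nakayama's lemma, the $\Z[\eps]$-module $\YTL$ is locally generated by $C^N_{d,n}$ elements. By \eqref{generic}, this number is also its generic rank. So it is locally free. Finitely generated projective $\Z[\eps]$-modules are free, by Seshadri's theorem \cite{Se}.
\end{proof}

\section{Bases for the generalised Yokonuma--Temperley--Lieb algebra}

\subsection{The framing parts}
For $\cV\subseteq\cU^n$ and $r\geq0$, let $\cV_r\subseteq\cU^{n-1}$ be the set of tuples which can be completed to an element of $\cV$ by more than $r$ choices of last coordinate. We define $\cE(\cV)\subseteq\{0,\ldots,d-1\}^n$ recursively. For $n=0$ we put $\cE(\cV):=\cV$, and for $n>0$ we declare that
\begin{equation}\label{E}
(r_1,\ldots,r_n)\in\cE(\cV)\iff(r_1,\ldots,r_{n-1})\in\cE(\cV_{r_n}).
\end{equation}
This is the description of lexicographic standard monomials given in \cite{CM,FRR}. We recall the proof, since we need it over a ring.

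\begin{lem}\label{lex}
The monomials $\chi_1^{r_1}\cdots\chi_n^{r_n}$, with $(r_1,\ldots,r_n)\in\cE(\cV)$, form a basis of the module of functions $\cV\to R_0$.
\end{lem}

\begin{proof}
Differences of distinct elements of $\cU$ are units in $R_0$. So, on a fibre of $\cV\to\cU^{n-1}$ with $k$ elements, a function is a unique polynomial in $\chi_n$ of degree less than $k$. Let $\Phi_r$ be the module of functions of degree at most $r$ on every fibre. The coefficient of $\chi_n^r$ identifies $\Phi_r/\Phi_{r-1}$ with the functions on $\cV_r$, and it sends $P(\chi_1,\ldots,\chi_{n-1})\chi_n^r$ to the restriction of $P$. We conclude by induction on $n$.
\end{proof}

\begin{exmp}
For $N=2$, $n=3$ and $w=s_1$, the set $\cV(w)$ is defined by $\chi_3\in\{\chi_1,\chi_2\}$. So $\cE(\cV(w))$ consists of all the triples $(r_1,r_2,0)$, together with the triples $(r_1,r_2,1)$ with $r_2\leq d-2$. It has $2d^2-d$ elements, in agreement with \cite{CP1}.
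\end{exmp}

\subsection{The bases}

\begin{proof}[Proof of Theorem \ref{basis}]
(1) By Lemmas \ref{straighten} and \ref{lex}, and induction on $\ell(w)$, the given set spans $R_0\YTL$. It has $C^N_{d,n}$ elements by \eqref{sumV}, so it is a basis by \eqref{generic}. The ring $R_0$ is faithfully flat over $\Z[1/d][\eps]$. Hence the set is a basis over $\Z[1/d][\eps]$, and so over $R$.

(2) The set $\boldsymbol S_{d,n}$ has $C^2_{d,n}$ elements, so it suffices to show that it spans over $\Z[\eps]$. The spanning argument of \cite[\S6]{CP1} uses only the defining relations and manipulations with integer coefficients, except at two points. The inverses $g_i^{-1}$ are used to obtain the identities
$$(t_i-t_j)(t_i-t_k)(t_j-t_k)=0,\qquad(t_j-t_i)(t_j-t_{i+1})(1+g_i)=0$$
of \cite[Corollary 5]{CP1}. Division by $d$ is used in \cite[Proposition 6]{CP1}, to show that $(t_i+t_{i+1}-t_j-t_{j+1})g_ig_j$ is a combination of shorter words when $|i-j|>1$. This last statement also follows from the identity
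\begin{equation}\label{last}
(t_i+t_{i+1}-t_j-t_{j+1})(1+g_i)(1+g_j)=0.
\end{equation}

By Theorem \ref{free}, ${\rm YTL}^2_{d,n}$ embeds in $\C(u){\rm YTL}^2_{d,n}$, so all three identities may be checked there. The first two are proved in \cite{CP1}. For \eqref{last}, multiply on the left by $1_\chi$ and use Proposition \ref{quotient}. If $\chi$ has at least three colours, then $1_\chi=0$. If it has exactly two, then $1_\chi(1+g_k)=0$ whenever $\chi_k=\chi_{k+1}$. In all remaining cases $\chi_i+\chi_{i+1}=\chi_j+\chi_{j+1}$. So \eqref{last} holds.
\end{proof}

\end{document}
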